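\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\bd}{\partial}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\area}{area}
\title{Short geodesics have few bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there are universal constants $\epsilon$ and $C$ with the following property. A geodesic of length $\ell<\epsilon$ in a closed hyperbolic 3-manifold either can be isotoped into a given genus $g$ Heegaard surface, or can be put in bridge position with at most $Cg\sqrt\ell$ bridges. The threshold $\epsilon$ does not depend on $g$. It follows that all but $O(\delta^{-2})$ Dehn fillings of a one-cusped hyperbolic 3-manifold $X$ have Heegaard genus at least $(1-\delta)g(X)-1$, where the number of exceptions is independent of $X$.
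\end{abstract}

\section{Introduction}

The knotting of a curve $\gamma$ relative to a Heegaard surface $S$ is measured by bridges. We say that $\gamma$ has a \emph{$b$-bridge position} if it can be isotoped to meet each handlebody in $b$ boundary-parallel arcs. The simplest curves are those isotopic into $S$. One would like to know how far the length of a geodesic limits its knotting.

Otal \cite{O} showed that very short geodesics in a mapping torus lie on fibers, and Souto \cite{So} obtained analogues for compression bodies and Heegaard surfaces. The following form is due to Breslin for strongly irreducible splittings, and to Futer and Purcell in general.

\begin{thm}[Breslin \cite{B}, Futer--Purcell \cite{FP}]\label{old}
There is $c>0$ such that, in a closed orientable hyperbolic 3-manifold, every geodesic shorter than $c/g^2$ is isotopic into every genus $g$ Heegaard surface.
\end{thm}

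In all of these results the meaning of ``short'' depends on the genus. The same is true of the theorems of Moriah--Rubinstein \cite{MR}, Rieck--Sedgwick \cite{RS} and Futer--Purcell \cite{FP} on Heegaard splittings under Dehn filling. For instance, \cite{FP} needs slopes longer than $2\pi(2g-1)$, so the number of excluded slopes grows with $g$. For certain non-integral surgeries on knots in $S^3$, Baker, Gordon and Luecke \cite{BGL} bound the bridge number of the core by a combinatorial method. On the geometric side, Hodgson and Kerckhoff \cite{HK} proved a Dehn filling theorem with a universal threshold. We prove a universal theorem for Heegaard splittings.

\begin{thm}\label{main}
There are constants $\epsilon,C>0$ such that the following holds. Let $M$ be a closed orientable hyperbolic 3-manifold, $S$ a Heegaard surface of any genus $g$, and $\gamma$ a primitive closed geodesic of length $\ell<\epsilon$. Then $\gamma$ is isotopic into $S$, or it has a $b$-bridge position with respect to $S$ with
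$$1\le b\le C\,g\sqrt\ell .$$
\end{thm}

Theorem \ref{old} is the case $Cg\sqrt\ell<1$. The new range is $c/g^2\le\ell<\epsilon$, where a surface of genus $g$ has enough area to cross the Margulis tube many times. Write $g(\cdot)$ for Heegaard genus.

\begin{cor}\label{drill}
In the setting of Theorem \ref{main}, $g(M\setminus\gamma)\le(1+C\sqrt\ell\,)\,g(M)+1$.
\end{cor}

\begin{cor}\label{fill}
There is a constant $C'$ such that, for every orientable one-cusped finite volume hyperbolic 3-manifold $X$ and every $0<\delta\le1$, all but at most $C'/\delta^2$ slopes $s$ satisfy
$$(1-\delta)\,g(X)-1\le g(X(s))\le g(X).$$
\end{cor}

We do not compute the constants, and we do not know whether the bound $g\sqrt\ell$ is attained throughout the new range.

A sweepout of bounded area limits how often $\gamma$ meets each level. It does not limit how often $\gamma$ turns around, and this is the difficulty. In Section \ref{min} we cut $M$ along a maximal family of minimal surfaces compatible with $S$. Such families go back to Pitts and Rubinstein and are used in \cite{CGK,KLS}. There is no bound on the number of surfaces in the family. Section \ref{iso} treats the cases in which $\gamma$ is isotopic into $S$, using an argument of Breslin. In Section \ref{long} we isotope $\gamma$ to cross the family in very short arcs, and use maximality to show that these arcs are unknotted. Each turn of $\gamma$ then lies in a thin slab with both sides on one surface. Section \ref{count} counts the slabs. A slab grows exponentially as it leaves $\gamma$, so it must either use up handles of $S$ or thicken and use up volume near $\gamma$.

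\medskip
\noindent\textit{Definitions.} We write $a\lesssim b$ if $a\le Kb$ for a universal constant $K$. Let $\rho$ be the distance to $\gamma$, and let $T_t=\{\rho\le t\}$. By \cite{M}, if $\epsilon$ is small there is $r\ge10$ such that $T_r$ is an embedded tube and $e^{-r}$ is comparable to $\sqrt\ell$.

For a compression body $B$, put $h(B)=\chi(\bd_-B)-\chi(\bd_+B)$. A \emph{standard surface} in $B$ is one obtained from $\bd_+B$ by isotopy and compressions in $B$, discarding spheres. It cuts $B$ into compression bodies, and no two of its components are parallel. A Heegaard surface is \emph{strongly irreducible} if it compresses to both sides and any two compressing disks on opposite sides meet.

\section{Finding minimal surfaces}\label{min}

Fix $M$, $\gamma$ and $S$. The conclusion of Theorem \ref{main} survives stabilization, so we assume that $S$ is not stabilized.

Perturb the metric to a bumpy one, so that no closed immersed minimal surface has a Jacobi field \cite{W}. The perturbation is chosen last and is arbitrarily $C^\infty$-small. The tubes and $\rho$ still refer to the hyperbolic metric. There are now only finitely many embedded minimal surfaces of bounded area and index at most one \cite{Sh}. We call a one-sided minimal surface stable if its two-sided double cover is stable.

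\medskip
\noindent\textit{Decompositions.} By \cite{ST2}, $S$ is the amalgamation of a generalized Heegaard splitting with incompressible thin levels and strongly irreducible thick levels. A \emph{decomposition} is obtained from it by cutting the compression bodies further along standard surfaces. It carries a Morse function $f$ which is constant on each cutting surface, and whose critical points in each compression body correspond to the handles. Rearranging $f$ recovers $S$, whatever handle structures are used \cite[Proposition 3.1]{L}. Counting critical points gives
\begin{equation}\label{budget}
\sum_B h(B)=4g-4,\qquad h(B)\ge0 .
\end{equation}

A strongly irreducible Heegaard surface of an $I$-bundle $Q$ over a closed surface is obtained by tubing $\bd Q$ along a fiber \cite{ST1,He}. We call such a $Q$ a \emph{turning piece}. We may choose $f$ to have exactly one extremum on each of finitely many given fibers. One side of the splitting of $Q$ is a handlebody with $h\ge|\chi(\bd Q)|$.

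\begin{lemma}\label{dec}
There are a decomposition and a disjoint union $\cS$ of closed minimal surfaces with these properties.
\begin{enumerate}
\item Each component of $\cS$ has index at most one and area at most $4\pi g$.
\item A thin neighborhood of $\cS$ is a union of turning pieces and of products without critical points. Each component $B$ of $M$ cut along $\cS$ is a compression body of the decomposition.
\item Exactly one component of $\bd B$ is unstable, and it is $\bd_+B$. (If $B$ is a product, this fixes the labels.)
\item If a standard surface in $B$ is isotopic to a union of stable minimal surfaces in $B$, then that union is $\bd_-B$.
\end{enumerate}
\end{lemma}

We use two existence theorems. First, an incompressible surface in an irreducible manifold with mean convex boundary has a least area representative rel boundary. This representative is embedded or double covers a one-sided surface, and disjoint surfaces have disjoint or equal representatives \cite{FHS,HS}.

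The second is the Simon--Smith min-max theorem \cite{CD}, with the index bound of \cite{MN} and the surgery description of \cite{Ke}, in the local form used in \cite{KLS}.

\medskip
\noindent\textit{Min-max.} \emph{Let $R$ be compact, with a bumpy metric and with strictly stable minimal boundary, possibly empty. Let $H$ split $R$ into compression bodies $V$ and $W$. There are disjoint closed minimal surfaces $\Gamma_i\subset R$ of index at most one, and multiplicities $m_i$, with
$$\sum m_i\area(\Gamma_i)>\max\{\area(\bd_-V),\area(\bd_-W)\}.$$
After disk surgeries and discarding spheres, $H$ is isotopic to a surface $H'$ which consists of $m_i$ parallel copies of each two-sided $\Gamma_i$, and $m_i/2$ copies of the boundary of a neighborhood of each one-sided $\Gamma_i$.}

\begin{proof}[Proof of Lemma \ref{dec}]
Every surface used below has $|\chi|\le2g-2$, so the area bound follows from the Gauss--Bonnet theorem.

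Make the thin levels least area. Whenever a thick level splits an $I$-bundle, we shrink that turning piece to a neighborhood of a minimal surface, leaving products behind. We use the surface onto which the bundle has collapsed, or else a least area core.

Now let $H$ be a thick level in a piece $R=V\cup W$ which has stable boundary and is not an $I$-bundle. Apply min-max. Suppose some surgery is along an essential curve, the first one being in $V$. By Casson--Gordon \cite{CG}, the resulting surface is incompressible on the side containing $H$. By induction, all essential surgeries are on the $V$ side. So $H'$ is standard in $V$. It bounds compression bodies on one side, and on the other a connected region $R'$ which is split by $H$.

If $R'$ is an $I$-bundle, we have a turning piece. Suppose it is not. An $I$-bundle with its whole boundary in $H'$ could only be $R'$. So all the $\Gamma_i$ are two-sided and of multiplicity one. They do not all lie in $\bd R$, for then their union would be $\bd_-V$, contrary to the area inequality. Minimize the area of $\bd R'$ inside $R'$. This gives a strictly smaller piece with stable boundary, still split by $H$, and we repeat. By finiteness the process stops, either at a turning piece or because no surgery is essential. In the latter case $H$ is isotopic to a minimal surface.

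We now have (1) and (2). By finiteness, we may refine until no further minimal surface of index at most one can be added. This gives (4).

Suppose every component of $\bd B$ were stable. Apply min-max to a copy of $\bd_+B$. The surface $H'$ is standard, so all multiplicities are one. By the area inequality, the minimal surface is neither $\bd_+B$ nor $\bd_-B$. Hence it has an interior component, contradicting maximality.

Finally, suppose a component of $\bd_-B$ is unstable. Its least area representative in $B$ is a different surface, and it cannot be interior. So it is $\bd_+B$, which is therefore stable, and $B$ is a product. This proves (3).
\end{proof}

By (3), a path between two distinct unstable components of $\cS$ meets a stable component.

The next lemma is standard. The area estimate is Pogorelov's argument \cite{P}. Let $A$ denote the second fundamental form and $d_F$ the intrinsic distance on $F$.

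\begin{lemma}\label{curv}
Stable components of $\cS$ have $|A|\lesssim1$. Each two-sided component $F$ has a point $p_F$ such that
$$|A|(x)\lesssim\frac1{\min\{1,d_F(x,p_F)\}},\qquad \area\{d_F(\cdot,p_F)\le t\}\lesssim t^2\quad(t\le 1/4).$$
The curvature estimate also holds in $T_6$ for a one-sided component $F$ if $F\cap T_7$ is two-sided.
\end{lemma}

\begin{proof}
Let $\sigma(x)\le1$ be the supremal radius of a stable intrinsic ball about $x$. Schoen's estimate \cite{Sc} gives $|A|\lesssim1/\sigma$. Let $p=p_F$ minimize $\sigma$ (over $F\cap T_6$ in the last case). Two unstable balls must meet. Together with $\sigma(x)\ge\sigma(p)$, this gives $\sigma(x)\ge\min\{1,d_F(x,p)/2\}$.

Let $U_t$ be the ball of radius $t$ about $p$, with area $a(t)$. For $t\le4\sigma(p)$, the curvature bound gives $a(t)\lesssim t^2$. For larger $t$, put $\psi=1-d_F(\cdot,p)/t$. Integrating the Gauss--Bonnet formula twice gives
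$$a(t)\le\pi t^2+\frac{t^2}4\int_{U_t}|A|^2\psi^2+t^2a(t).$$
The complement of $U_{2\sigma(p)}$ is stable. Cutting off $\psi$ inside $U_{3\sigma(p)}$ costs $O(1)$, so
$$\int_{U_t}|A|^2\psi^2\le a(t)/t^2+3a(t)+O(1).$$
The two inequalities give $a(t)\lesssim t^2$.
\end{proof}

We will often use the following consequence of the Harnack inequality. Suppose two disjoint minimal disks of bounded curvature and definite size come very close near their centers. Then, near the centers, one is a graph over the other, with height and slope bounded by a constant times their distance. We call such disks \emph{parallel sheets}.

\section{Finding an isotopy}\label{iso}

In this section we dispose of two cases in which $\gamma$ is isotopic into $S$. The first lemma is essentially the topological part of \cite{B}.

\begin{lemma}\label{loop}
Let $F$ be a component of $\cS$, or a standard surface in one of the bodies $B$. If $F\cap T_7$ contains a loop which is essential in $T_7$, then $\gamma$ is isotopic into $S$.
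\end{lemma}

\begin{proof}
If $F$ is one-sided, replace it by the boundary of its neighborhood. We may take the loop $\omega$ to be simple. The component containing $\omega$ comes from a thick level $H$ by compressions. So we may isotope $H$ to contain $\omega$.

Sweep out the piece containing $H$ by disjoint copies $H_t$, with $H_0=H$. Choose both spines to have arcs crossing $T_8\setminus T_7$. Suppose $7<s<8$ and $H_t$ is transverse to $\bd T_s$. Label $(t,s)$ by a side of $H_t$ if some curve of $H_t\cap\bd T_s$ bounds a compressing disk on that side.

By strong irreducibility, opposite labels never occur for the same $t$. Labels persist under small changes of $t$, and opposite labels occur near the two spines. Hence some transverse pair $(t,s)$ has no label.

By the no nesting lemma \cite[Lemma 2.2]{S}, an essential curve on $H_t$ which bounds an embedded disk in $M$ bounds a compressing disk. (The disk can first be pushed off the thin levels.) So each curve of $H_t\cap\bd T_s$ is inessential in $H_t$, or is an essential non-meridional curve of $\bd T_s$.

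Suppose they are all inessential in $H_t$. Since $H_t$ carries a non-abelian subgroup of $\pi_1M$, every essential curve of $H_t$ can be isotoped in $H_t$ to lie outside $T_s$. So $t\ne0$, and the product region between $H_0$ and $H_t$ contains an embedded annulus from $\omega$ to a curve outside $T_s$. This annulus meets $\bd T_s$ in a curve isotopic to $\omega$.

In either case, an essential non-meridional curve of $\bd T_s$ is isotopic into $H$. By amalgamation it is isotopic into $S$. Now \cite[Lemma 5]{B}, which rests on an argument of Schultens, says that $\gamma$ is isotopic into $S$ whenever an annulus outside a neighborhood of $\gamma$ joins such a curve to a curve on $S$. A radial annulus will do.
\end{proof}

\begin{lemma}\label{miss}
If $\cS$ misses $T_2$, then $\gamma$ is isotopic into $S$.
\end{lemma}

\begin{proof}
Let $B$ contain $T_2$. Compress $\bd_+B$ as far as possible in $B\setminus\gamma$. This gives a standard surface $F$ which is incompressible in $B\setminus\gamma$ and separates $\gamma$ from $\bd_+B$. Remove $T_{1/4}$, change the metric inside $T_{1/2}$ so that the new boundary is mean convex, and make $F$ least area.

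If $F$ missed $T_{1/2}$, it would be $\bd_-B$ by Lemma \ref{dec}(4), and it could not separate $\gamma$ from $\bd_+B$. So, for a regular value $t\in(3/2,2)$, some component $Q$ of $F\cap T_t$ meets $T_{1/2}$. By Lemma \ref{loop}, it suffices to find a loop of $Q$ which is essential in $T_t$.

Suppose there is none. Then $Q$ lifts to $\mathbb H^3$, and monotonicity at a point with $\rho=1$ gives $\area(Q)\gtrsim1$. On the other hand, $\area(\bd T_t)\lesssim\ell$.

Each curve of $\bd Q$ is trivial or meridional in $\bd T_t$. A trivial one bounds a disk in $F$. That disk has area at most $\area(\bd T_t)$, so it does not contain $Q$. Add these disks to $Q$. The result is an essential subsurface of $F$ whose fundamental group maps into the group generated by the meridian. So it is an annulus, and it is isotopic rel boundary to an annulus in $\bd T_t$. Since $F$ has least area, $\area(Q)\lesssim\ell$. This is a contradiction for small $\epsilon$.
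\end{proof}

From now on we assume that \emph{$\cS$ meets $T_2$, and no loop of $\cS\cap T_7$ is essential in $T_7$}. In particular $\cS\cap T_7$ is two-sided.

\section{Finding a longitude}\label{long}

The goal of this section is to move $\gamma$ so that it meets each body $B$ in unknotted arcs.

\begin{lemma}\label{strands}
There is a universal $\delta_0>0$ such that, for small $\epsilon$, $\gamma$ is isotopic to a curve $\gamma^*$ with the following properties.
\begin{enumerate}
\item $\gamma^*$ is made of arcs in $\cS$ and of \emph{strands}, which are properly embedded arcs in the bodies $B$. Wherever it meets $\cS$, it passes from one side to the other.
\item Each strand runs through the middle of a \emph{cell} in its body $B$. A cell is the region between two parallel sheets of $\bd B$, over a disk of radius $\delta_0$. The sheets are at distance $\lesssim\sqrt\ell$, and the strand crosses them at a definite angle.
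\item The cells have disjoint interiors, lie in $T_5\setminus T_2$, and contain no point $p_F$ of an unstable component $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0$ be a component of $\cS$ meeting $T_2$. One of the numbers $2.5$ and $4.5$ differs from $\rho(p_{F_0})$ by at least $1$. So $F_0$ has bounded curvature in a collar of the corresponding torus, which it crosses. On a minimal surface in the tube, $\Delta\rho\ge\tanh\rho$. Applying this to a small disk of $F_0$ in the collar, we find a point $y$ where $|\nabla\rho|\gtrsim1$ along $F_0$. Put $t=\rho(y)$. We may assume that $\bd T_t$ is transverse to $\cS$.

Work in $\mathbb H^3$, near a lift $\tilde y$ of $y$. By the pigeonhole principle, some nontrivial power $v$ of the deck transformation corresponding to $\gamma$ moves each point of the lift of $T_6$ by $\lesssim\sqrt\ell$. By our standing assumption, a small sheet of $F_0$ is disjoint from its $v$-translate.

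\begin{claim}
$F_0\cap\bd T_t$ contains a meridian $c$.
\end{claim}

\noindent\textit{Proof.} Let $Q$ be the component through $y$ of the part of $F_0$ in a small collar of $\bd T_t$. At each point of $Q$, the $v$-translate of the local sheet lies on a definite side of that sheet. This co-orients $Q$.

Near $\tilde y$, the lifts of $Q$ form a stack of parallel sheets. The map $v$ preserves their order and fixes none of them, so it moves them all in the same direction. Thus they are all co-oriented alike. A short path from $\tilde y$ to $v\tilde y$ in the lifted torus therefore projects to a loop with nonzero algebraic intersection with $Q$. So $Q\cap\bd T_t$ contains an essential curve of $\bd T_t$. By our standing assumption it is a meridian. \hfill$\Box$

\medskip
Choose coordinates $(x_1,x_2,x_3)$ on a box of universal size about $\tilde y$. We arrange that the lifted torus is $x_3=0$ and that the sheet $D$ of $F_0$ through $\tilde y$ is $x_2=0$. The coordinates have bounded distortion, since $F_0$ meets the torus at a definite angle. Call a sheet of $F_0$, or of a stable component of $\cS$, a \emph{reference sheet} if it lies between $D$ and $v^3D$. All reference sheets are parallel to $D$, at distance $\lesssim\sqrt\ell$.

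The lifts of $c$ cut the lifted torus into annuli, which are freely permuted by the deck group. The segment of the $x_2$-axis from $D$ to $v^3D$ meets at least two lifts of $c$. So it has a subsegment with ends on distinct lifts and with interior disjoint from all lifts. Let $E_0$ be the open region of the box between the sheets through its two ends. Then $\Pi=E_0\cap\{x_3=0\}$ lies in a single annulus, since a lift of $c$ entering $\Pi$ would be a reference sheet crossing the subsegment.

\begin{claim}\label{emb}
The part of $E_0$ in a smaller box of universal size embeds in $M$.
\end{claim}

\noindent\textit{Proof.} Suppose it overlaps a translate. Near the overlap, the four bounding sheets are parallel. So the overlap continues along these sheets until it reaches the lifted torus, without leaving the larger boxes. Then $\Pi$ meets its translate, which is impossible. \hfill$\Box$

\medskip
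The reference sheets cut this part of $E_0$ into slabs. The interior of a slab meets at most one component $F$ of $\cS$, because distinct unstable components are separated by stable ones. A small intrinsic ball about $p_F$ cannot cross a reference sheet. By Claim \ref{emb}, it therefore occupies only a small part of the slab.

In each slab, choose a segment of $\Pi$ in the $x_2$-direction at a definite distance from this ball. Near the segment $F$ has bounded curvature, by Lemma \ref{curv}. Since the slab is thin, $F$ consists there of sheets parallel to $D$. These sheets cut the segment into strands with the required cells.

Join consecutive segments by arcs in the reference sheets, and close up with an arc of $c$. The result is a simple curve $\gamma^*\subset\bd T_t$ which has algebraic intersection $\pm1$ with the meridian. So it is isotopic to $\gamma$.
\end{proof}

\begin{lemma}\label{triv}
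The strands in each body $B$ form a trivial tangle. That is, $B$ is obtained by attaching 1-handles, away from the strands, to $\bd_-B\times I$ with vertical strands and to balls containing at most one unknotted strand.
\end{lemma}

\begin{proof}
Compress $\bd_+B$ as far as possible in the complement of the strands. Discard spheres, and discard twice punctured spheres that bound a ball with an unknotted arc. The remaining punctured surface $F$ is incompressible in the complement of the strands. With its punctures filled, it is a standard surface together with possibly some spheres. We must show that $F$ is parallel to $\bd_-B$ by a product in which the strands are vertical.

Drill out the $\lambda$-neighborhood of the strands. Make the boundary mean convex by a $C^0$-small change of metric within distance $2\lambda$ of the strands. Let $F_\lambda$ have least area in the isotopy class of $F$ rel boundary. The areas are bounded as $\lambda\to0$. By stability, a subsequence converges smoothly away from the strands to a stable minimal surface $\Gamma$, possibly with multiplicity.

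Let $Z$ be the part of a cell within distance $\delta_0/2$ of its strand. At distances between $\delta_0/4$ and $3\delta_0/4$ from the strand, $F_\lambda$ has bounded curvature and lies in a thin slab. So it is a union of graphs there, and it meets the side of $Z$ in meridians of the strand. By incompressibility, each component of $F_\lambda\cap Z$ is an annulus.

No annulus has both ends on the drilled tube, by the choice of $F$. None has both ends on the side of $Z$ either. Such an annulus has area $\gtrsim\delta_0^2$, and an outermost one could be isotoped to an annulus in the side, of area $\lesssim\sqrt\ell$. So each annulus joins the side of $Z$ to the drilled tube.

The circles on the side of $Z$ are nearly flat. Each bounds a unique area minimizing surface, which is a graph meeting the strand once. These graphs are disjoint. Puncture them and extend them along the drilled tube. This gives competitors for the annuli, isotopic to them rel boundary, at a cost in area which tends to zero with $\lambda$. Hence the annuli converge to these graphs.

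Thus $\Gamma$ extends smoothly across the strands to a closed stable minimal surface. Moreover $F$ is isotopic, respecting the strands, to a union of graphs over $\Gamma$. There are no minimal spheres, so the filled surface $F$ is standard and the multiplicities are one. By Lemma \ref{dec}(4), $\Gamma=\bd_-B$. The lemma follows.
\end{proof}

So each strand is vertical, or has both ends on $\bd_+B$. We call the strands of the second kind \emph{folds}.

\section{Counting the bridges}\label{count}

The goal of this section is the following estimate.

\begin{lemma}\label{folds}
The total number of folds is $\lesssim g\sqrt\ell$.
\end{lemma}

We compute as though the metric were hyperbolic. Each inequality below concerns one surface of area at most $4\pi g$. The error caused by the perturbation is therefore as small as we please, and it is absorbed in the same way as the term $\delta_1$ below.

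\medskip
\noindent\textit{An isoperimetric inequality.} Let $E=\bd_+B$, and let $\Omega\subset E$ be a compact subsurface. Add to $\Omega$ every disk of $E$ bounded by a curve of $\bd\Omega$, and discard the disk components. Let $x(\Omega)$ be minus the Euler characteristic of the result. This number is monotone under inclusion.

Since $E$ has curvature at most $-1$,
\begin{equation}\label{isop}
\area(\Omega)\le\operatorname{length}(\bd\Omega)+2\pi x(\Omega).
\end{equation}
To see this, fill in the disks and lift each component to the cover given by its fundamental group. Let $d$ be the distance to the convex core, or to any geodesic if the cover is the plane. The core has area at most $2\pi|\chi|$. Outside the core, the field $\tanh(d)\nabla d$ has length at most $1$ and divergence at least $1$.

\begin{lemma}\label{bundle}
If $\Omega\subset E$ is the whole horizontal boundary of a compact $I$-bundle in $B$, then $x(\Omega)\le h(B)$.
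\end{lemma}

\begin{proof}
The union of $E\setminus\Omega$ with the vertical annuli of the bundle represents $[E]=[\bd_-B]$ in $H_2(B)$. Surger, along singular disks, every annulus whose core is null-homotopic in $B$. This caps off every curve of $\bd\Omega$ which is inessential in $E$. So the non-spherical components of the resulting singular surface have total $|\chi|$ at most $|\chi(E)|-x(\Omega)$.

The body $B$ is homotopy equivalent to a wedge of circles and the components of $\bd_-B$. By comparing simplicial volumes, that total is at least $|\chi(\bd_-B)|$.
\end{proof}

\noindent\textit{Growth in the tube.} Let $F$ be a closed minimal surface and $\varphi\ge0$ a Lipschitz function on it. We claim that
\begin{equation}\label{inside}
\int_{F\cap(T_5\setminus T_2)}\varphi\;\lesssim\; e^{-r}\int_{F\cap T_r}\varphi+\int_{F\cap T_r}e^{-\rho}|\nabla\varphi| .
\end{equation}
Let $q\in[0,1]$ be the squared length of the part of $\nabla\rho$ tangent to $F$. The Hessian of $\rho$ has eigenvalues $0$, $\tanh\rho$ and $\coth\rho$. So for $w\ge0$,
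$$\operatorname{div}_F\big(w(\rho)\nabla\rho\big)\ge w'q+w\tanh(\rho)(2-q).$$
Take $w=m(\rho)/\cosh\rho$, where $m$ vanishes on $[0,1]$, has positive derivative on $(1,6)$, and equals $1$ afterwards. The right side is then
$$\frac{m'q+m\tanh(\rho)(2-2q)}{\cosh\rho}.$$
This is nonnegative, and is bounded below on $[2,5]$. Cut off $w$ on $[r-1,r]$, which costs $O(e^{-r})$ there. The first variation formula for $\varphi w\nabla\rho$ now gives \eqref{inside}.

Apply \eqref{inside} with $\varphi=1$ to a component $F$ of $\cS$. Each time $\gamma^*$ crosses $F$ it enters a cell, and the cells have disjoint interiors. Hence
\begin{equation}\label{cross}
\#\{\text{crossings of $F$ by }\gamma^*\}\lesssim e^{-r}|\chi(F)|.
\end{equation}
Summing over all of $\cS$ would be useless, since $\cS$ may have arbitrarily many components. We can, however, sum over turning pieces. Let $k_F$ be the number of turning pieces along $F$. Then \eqref{budget} gives $\sum k_F|\chi(F)|\le4g$. So
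\begin{equation}\label{turn}
\sum_F k_F\cdot\#\{\text{crossings of $F$ by }\gamma^*\}\lesssim g\sqrt\ell .
\end{equation}

\begin{proof}[Proof of Lemma \ref{folds}]
A one-sided component of $\cS$ has $k_F\ge1$. So \eqref{turn} accounts for the folds which end on one-sided components.

Let $B$ be a body with $n\ge1$ folds such that $E=\bd_+B$ is a two-sided component of $\cS$. Put $p=p_E$, and let $d_B$ be the path metric of $B$. We will choose universal constants $\tau\ll\delta_1\ll\delta_0$, and then take $\sqrt\epsilon\ll\tau$.

For $x\in E$, follow the normal geodesic into $B$ until it first meets $\bd B$, and let $u(x)$ be its length. Let $\beta$ be a cutoff function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. If the geodesic ends on $E$, put
$$\varphi(x)=\beta\big(d_B(x,p)/\delta_1\big)\,\big(1-\beta(u(x)/\tau)\big).$$
Otherwise put $\varphi(x)=0$.

Suppose $d_B(x,p)\ge\delta_1$ and $u(x)\le2\tau$. By Lemma \ref{curv}, every sheet of $\bd B$ which the segment touches has curvature $\lesssim1/\delta_1$. So such a sheet is parallel to the sheet through $x$. It follows that, on this set, the component of $\bd B$ on which the segment ends is locally constant, and $u$ is smooth with $|\nabla u|\le1$. Hence $\varphi$ is Lipschitz.

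The thin region between the sheets is an $I$-bundle, with fibers normal to the surface equidistant from them. So the support of $\varphi$ lies in the horizontal boundary of a compact $I$-bundle in $B$, whose whole horizontal boundary is in $E$. Also, $\varphi=1$ on the middle part of each face of the cell of a fold. Thus
\begin{equation}\label{lower}
n\lesssim\int_{E\cap(T_5\setminus T_2)}\varphi ,
\end{equation}
with a constant independent of $\delta_1$ and $\tau$.

\begin{claim}\label{grad}
For every $L$,
$$\int_{E\cap\{\rho\le L\}}e^{-\rho}|\nabla\varphi|\;\lesssim\;\delta_1+\tau^{-2}\int_{B\cap\{\rho\le L+1\}}e^{-\rho}\,d\mathrm{vol},$$
with a constant independent of $\delta_1$ and $\tau$.
\end{claim}

\noindent\textit{Proof.} The first factor of $\varphi$ varies only where $d_B(x,p)\le2\delta_1$. We show that this set has area $\lesssim\delta_1^2$. Fix a large universal constant $\Lambda$. The points with $d_E(x,p)\le\Lambda\delta_1$ are covered by Lemma \ref{curv}. The other points lie on sheets which are nearly flat at the scale $\delta_1$. In $\mathbb H^3$, these sheets cut the $2\delta_1$-ball about a lift of $p$ into parallel layers. At most two of them can be reached from $p$ within $B$. So the first factor contributes $\lesssim\delta_1$.

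The second factor varies only where $\tau\le u\le2\tau$, and its gradient is $\lesssim1/\tau$. The normal segments of length $\tau/4$ from these points of the support of $\varphi$ are disjoint and lie in $B$. This gives the volume term. \hfill$\Box$

\medskip
For $L\ge r$, put
$$\psi=\varphi\cdot\max\{e^{-\max(\rho,r)}-e^{-L},\,0\}.$$
Apply \eqref{isop} and Lemma \ref{bundle} to the superlevel sets of $\psi$. The coarea formula gives
$$\int_E\psi\le\int_E|\nabla\psi|+2\pi e^{-r}h(B).$$
Since $|\nabla\rho|\le1$, the integral of $\varphi e^{-\rho}$ over $r<\rho<L$ cancels from the two sides. What remains is
\begin{equation}\label{outside}
e^{-r}\int_{E\cap T_r}\varphi\le e^{-L}\area(E)+2\pi e^{-r}h(B)+\int_{E\cap\{\rho\le L\}}e^{-\rho}|\nabla\varphi| .
\end{equation}
Combining \eqref{lower}, \eqref{inside}, \eqref{outside} and Claim \ref{grad}, we obtain
$$n\lesssim e^{-L}g+\delta_1+e^{-r}h(B)+\tau^{-2}\int_{B\cap\{\rho\le L+1\}}e^{-\rho}\,d\mathrm{vol}.$$
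Choose $\delta_1$ small, and let $e^L=e^r+Kg$ with $K$ a large universal constant. The first two terms then contribute less than $1/2$. Since $n\ge1$, they can be absorbed into the left side. Now fix $\tau$.

The remaining terms can be summed over all the bodies $B$. The level set $\{\rho=t\}$ has area at most $2\pi\ell\sinh t\cosh t$. Using \eqref{budget}, the sum is
$$\lesssim e^{-r}g+\ell e^{L}\lesssim g\sqrt\ell+\sqrt\ell+g\ell\lesssim g\sqrt\ell.\qedhere$$
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} By Lemmas \ref{loop} and \ref{miss}, either $\gamma$ is isotopic into $S$, or the curve $\gamma^*$ of Lemma \ref{strands} exists.

By Lemma \ref{triv}, we can choose $f$ on each body $B$ to be monotone on vertical strands and to have one extremum on each fold. The arcs of $\gamma^*$ in $\cS$ can be tilted so that they add no extrema. Each passage through a turning piece adds one. By Lemma \ref{folds} and \eqref{turn}, $f$ has $b\lesssim g\sqrt\ell$ maxima on $\gamma^*$.

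The descending manifolds of the critical points of index at most one form a graph, which generically misses $\gamma^*$. The same holds for the ascending manifolds of the other critical points. So we can move the former points below $\gamma^*$ and the latter above it, without changing $f$ near $\gamma^*$. Then $\gamma^*$ lies in a product $S\times I$ and has $b$ maxima. Raising its maxima and lowering its minima along flow lines puts it in $b$-bridge position. \hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{drill}.} Apply Theorem \ref{main} to a Heegaard surface of minimal genus. Tubing along the bridges on one side gives a Heegaard surface of genus $g+b$ for the exterior of $\gamma$. If $\gamma$ lies on $S$, one stabilization suffices. \hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{fill}.} Dehn filling never raises Heegaard genus. Let $L$ be the length of $s$ on the cusp torus rescaled to have area one. If $L\ge7.823$, then $X(s)$ is hyperbolic, and the core is a geodesic of length less than $2\pi/(L^2-28.78)$; see \cite{HK} and \cite[Corollary 6.13]{FPS}. By Corollary \ref{drill}, the lower bound holds once $L\ge K/\delta$, for a universal constant $K\ge1$.

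Two slopes with $L<K/\delta$ intersect at most $K^2/\delta^2$ times. By \cite[Lemma 8.2]{A}, there are $\lesssim\delta^{-2}$ such slopes. \hfill$\Box$

\end{document}
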